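\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of the generalized Hardy--Ramanujan formula for restricted integer partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the asymptotic formula of Jiang and Wang for the number of partitions of $n$ into at most $M$ parts, each at most $N$, uniformly for $N,M\ge4\sqrt n$. One elementary inequality controls the entire Cauchy integral away from the saddle point. The relative error improves from $O(n^{-1/4+\epsilon})$ to $O(n^{-1/2})$.
\end{abstract}

\section{Introduction}

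A partition of $n$ is a way of writing $n$ as an unordered sum of positive integers, called its parts. Hardy and Ramanujan \cite{HR} showed that the number $p_n$ of partitions of $n$ satisfies
\begin{equation}\label{eq:HR}
p_n\sim\frac{1}{4\sqrt3\,n}\,e^{\pi\sqrt{2n/3}}.
\end{equation}
Szekeres \cite{Sz51,Sz53} found the corresponding formula for partitions whose parts are at most $N$. Other proofs of his formula are due to Canfield \cite{Can} and Romik \cite{Rom}.

Let $p_n(N,M)$ count the partitions of $n$ into at most $M$ parts, each at most $N$. Tak\'acs \cite{Tak} estimated this number for $n$ near $NM/2$, and Richmond \cite{Ric} for $N$ and $M$ near the typical size of the largest part, which has order $\sqrt n\log n$. Jiang and Wang \cite{JW} used the saddle point method to obtain a formula that is uniform over all $N,M\ge4\sqrt n$, with relative error $O(n^{-1/4+\epsilon})$. Independently, Melczer, Panova and Pemantle \cite{MPP} treated the range $NM\ge2n$ by a two-dimensional local limit theorem. Their formula has relative error $o(1)$ and requires $(N/\sqrt n,M/\sqrt n)$ to stay in a compact set, so neither result contains the other.

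The purpose of this paper is to prove the theorem of Jiang and Wang by a short argument. Beyond basic analysis, it needs only Gauss's product for the generating function and Stirling's formula.

\subsection{Main result}

Throughout, $n,N,M$ are positive integers, $\alpha=N/\sqrt n$ and $\beta=M/\sqrt n$. The dilogarithm is $\Li_2(u)=\sum_{k\ge1}u^k/k^2$ for $|u|\le1$.

\begin{theorem}\label{thm:main}
For $\alpha,\beta\ge4$, the equation
\begin{equation}\label{eq:g}
g^2=\Li_2(1-e^{-\alpha g})+\Li_2(1-e^{-\beta g})-\Li_2(1-e^{-(\alpha+\beta)g})
\end{equation}
has a unique positive solution $g=g(\alpha,\beta)$. As $n\to\infty$, uniformly for $N,M\ge4\sqrt n$,
\[
p_n(N,M)=\frac{g^2}{2\pi\sqrt L}\sqrt{\frac{1-e^{-(\alpha+\beta)g}}{(1-e^{-\alpha g})(1-e^{-\beta g})}}\cdot\frac{e^{\sqrt nK}}{n}\Big(1+O(n^{-1/2})\Big),
\]
where
\begin{align*}
L&=2g^2+\frac{(\alpha+\beta)^2g^2}{e^{(\alpha+\beta)g}-1}-\frac{\alpha^2g^2}{e^{\alpha g}-1}-\frac{\beta^2g^2}{e^{\beta g}-1},\\
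K&=g+\frac1g\Big(\frac{\pi^2}6+\Li_2(e^{-(\alpha+\beta)g})-\Li_2(e^{-\alpha g})-\Li_2(e^{-\beta g})\Big).
\end{align*}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{JW} with a smaller error term. In the arXiv version of that statement, the last denominator of $L$ is misprinted as $e^{\alpha g}-1$. The symmetric expression above is the one derived in the proof there.
\end{remark}

\begin{remark}
Since the error is uniform, one may fix a large $n$ and let $M\to\infty$. This gives Szekeres' formula for $N\ge4\sqrt n$. Letting $N\to\infty$ as well gives $g=\pi/\sqrt6$, $K=2g$ and $L=2g^2$, and hence \eqref{eq:HR}.
\end{remark}

We apply the saddle point method \cite[Chapter VIII]{FS} on the same circle as \cite{JW}. The difficulty is to bound the generating function away from the saddle point, because its numerator factors can grow there and offset the decay supplied by its denominator. In \cite{JW} this part of the circle is divided into an intermediate range and a far range. The intermediate range needs an inequality for dilogarithms of complex argument, supported by numerical estimates. In the far range, the first term of the logarithmic series \eqref{eq:series} below is split off and the other terms are bounded in modulus, a device that is classical for $p_n$.

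Our observation is that, with its numerator and denominator kept together, \emph{every term of this series has its largest modulus at the saddle point} (Lemma~\ref{lem:decay}). The classical device then works on the whole circle, and the intermediate range disappears. Two further savings come from standard ideas. The expansion near the saddle point follows from the trapezoidal rule and Stirling's formula (Lemma~\ref{lem:sum}); for a real argument it goes back to Szekeres \cite[Section 2]{Sz51}. The saddle point itself is the minimum of one strictly convex function (Lemma~\ref{lem:saddle}), so the change of variables in \cite{JW} is not needed.

Bounds for Gaussian polynomials on circles also occur in recent work on positivity by Mirzavaziri and Yaqubi \cite{MY} and Qin \cite{Qin}, who introduce a second variable through the $q$-binomial theorem. Qin also uses the standard identity \eqref{eq:modulus} to compare individual numerator and denominator factors on a short arc. We apply that identity to the terms of the logarithmic series instead.

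Section~\ref{sec:prelim} sets up the integral and proves the three lemmas. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\medskip
\noindent{\bf Notations:} All constants implied by $O(\cdot)$, $\lesssim$ and $\gtrsim$ are universal. Logarithms are principal, except for $\log f$, which is defined by \eqref{eq:series}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background}

For $\re z>0$, Gauss's formula \cite[Theorem 3.1]{And} states that
\[
f(z):=\sum_{k\ge0}p_k(N,M)e^{-kz}=\prod_{j=1}^N\frac{1-e^{-(M+j)z}}{1-e^{-jz}}.
\]
Put $S_m(z)=-\sum_{j=1}^m\log(1-e^{-jz})$. Expanding the logarithms and summing over $j$ gives $S_m(z)=\sum_{k\ge1}\frac{1-e^{-mkz}}{k(e^{kz}-1)}$. Thus a logarithm of $f$ is
\begin{equation}\label{eq:series}
\log f(z):=S_N(z)+S_M(z)-S_{N+M}(z)=\sum_{k\ge1}\frac{\phi(kz)}k,
\end{equation}
where
\[
\phi(z)=\frac{(1-e^{-Nz})(1-e^{-Mz})}{e^z-1}.
\]
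We also use two formulas for the dilogarithm, valid for $a>0$ and $\re s>0$:
\begin{equation}\label{eq:dilog}
-\int_0^a\log(1-e^{-sx})\,dx=\frac{\pi^2/6-\Li_2(e^{-as})}{s},\qquad
\int_0^a\frac{x\,dx}{e^x-1}=\Li_2(1-e^{-a}).
\end{equation}
The first follows by termwise integration, and the second by differentiating in $a$.

\subsection{Setting up the integral}

For every $v>0$, Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
p_n(N,M)=\frac1{2\pi}\int_{-\pi}^{\pi}f(v+iw)e^{n(v+iw)}\,dw.
\end{equation}
Near $w=0$ we shall describe the integrand, in the variable $s=\sqrt n(v+iw)$, by the functions
\begin{align*}
\Psi(s)&=s+\frac1s\Big(\frac{\pi^2}6+\Li_2(e^{-(\alpha+\beta)s})-\Li_2(e^{-\alpha s})-\Li_2(e^{-\beta s})\Big),\\
B(s)&=\frac12\Big(\log s+\log(1-e^{-(\alpha+\beta)s})-\log(1-e^{-\alpha s})-\log(1-e^{-\beta s})\Big).
\end{align*}
Both are analytic for $\re s>0$. On each compact subset of this half-plane they are bounded uniformly in $\alpha,\beta\ge4$, because the exponentials have modulus at most $e^{-4\re s}$. By Cauchy's estimates, the same is true of each of their derivatives.

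\subsection{Supporting lemmas}

The first lemma is the key step. It will dispose of all of \eqref{eq:cauchy} outside a short interval around $w=0$.

\begin{lemma}\label{lem:decay}
Let $N,M\ge2$ and $Nv,Mv\ge4$. For real $w$, put $r=\sin^2(w/2)/\sinh^2(v/2)$. Then
\[
|f(v+iw)|\le f(v)\exp\Big(-\frac{\phi(v)}{40}\cdot\frac r{1+r}\Big).
\]
\end{lemma}

\begin{proof}
Write $z=v+iw$. For every $m\ge1$,
\begin{equation}\label{eq:modulus}
|1-e^{-mz}|^2=(1-e^{-mv})^2(1+r_m),\qquad\text{where}\quad r_m=\frac{\sin^2(mw/2)}{\sinh^2(mv/2)}.
\end{equation}
Let $m\in\{N,M\}$. Since $\sinh$ is convex on $[0,\infty)$, $m/2\ge1$ and $\cosh1>3/2$, we have
\[
\sinh\frac{mv}2=2\sinh\frac{mv}4\cosh\frac{mv}4\ge\frac{3m}2\sinh\frac v2\ge3.
\]
Also $|\sin(mw/2)|\le\min(m|\sin(w/2)|,1)$, so $r_m\le\min(4r/9,\,1/9)$. Therefore
\begin{equation}\label{eq:term}
\frac{|\phi(z)|^2}{\phi(v)^2}=\frac{(1+r_N)(1+r_M)}{1+r}
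\le\frac{1+\frac89r+\frac4{81}r}{1+r}\le1-\frac1{20}\cdot\frac r{1+r}.
\end{equation}
In particular $|\phi(z)|\le\phi(v)$. The hypotheses remain true when $v$ is replaced by $kv$, so $|\phi(kz)|\le\phi(kv)$ for all $k\ge1$. Using this for $k\ge2$ in \eqref{eq:series}, we get
\[
\log|f(z)|-\log f(v)\le|\phi(z)|-\phi(v).
\]
Now apply \eqref{eq:term} and $\sqrt{1-x}\le1-x/2$.
\end{proof}

The second lemma will approximate the integrand on the remaining short interval.

\begin{lemma}\label{lem:sum}
For $m\ge1$ and $z\ne0$ with $|\arg z|\le\pi/4$,
\[
S_m(z)=\frac{\pi^2/6-\Li_2(e^{-mz})}{z}+\frac12\log\frac z{2\pi}-\frac12\log(1-e^{-mz})+O\Big(|z|+\frac1m\Big).
\]
\end{lemma}

\begin{proof}
The function $h(u)=\log u-\log(1-e^{-u})$ is analytic for $\re u>0$ and extends analytically to $u=0$, with $h(0)=0$. Hence $h''(u)=e^u(e^u-1)^{-2}-u^{-2}$ is bounded near $0$, and $|h''(u)|\lesssim(1+|u|)^{-2}$ throughout the sector $|\arg u|\le\pi/4$. The trapezoidal rule with unit steps, applied to $F\in C^2[0,m]$, has error at most $\frac18\int_0^m|F''|$. For $F(x)=h(xz)$ this is $\lesssim|z|^2\int_0^\infty(1+x|z|)^{-2}dx=|z|$. Thus
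\[
\sum_{j=1}^mh(jz)=\int_0^mh(xz)\,dx+\frac12h(mz)+O(|z|).
\]
Stirling's formula can be written as
\[
\sum_{j=1}^m\log(jz)=\int_0^m\log(xz)\,dx+\frac12\log(2\pi m)+O(1/m).
\]
Subtract the second equation from the first and use \eqref{eq:dilog}.
\end{proof}

The last lemma locates the saddle point and identifies the constants in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:saddle}
For $\alpha,\beta\ge4$, equation \eqref{eq:g} has a unique positive solution $g$. Moreover,
\[
1<g<2,\qquad\Psi(g)=K,\qquad\Psi'(g)=0,\qquad\Psi''(g)=L/g^3,\qquad1\lesssim\Psi''(g)\lesssim1.
\]
\end{lemma}

\begin{proof}
Let $s>0$. By \eqref{eq:dilog}, $\Psi(s)=s-\big(\int_0^\alpha-\int_\beta^{\alpha+\beta}\big)\log(1-e^{-sx})\,dx$. Hence
\begin{equation}\label{eq:first}
\Psi'(s)=1-\Big(\int_0^\alpha-\int_\beta^{\alpha+\beta}\Big)\frac{x\,dx}{e^{sx}-1}
=1-\frac{\pi^2}{6s^2}+\Big(\int_\alpha^\infty+\int_\beta^{\alpha+\beta}\Big)\frac{x\,dx}{e^{sx}-1}.
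\end{equation}
The function $\kappa_s(x)=x^2/(4\sinh^2(sx/2))$ is strictly decreasing in $x>0$, so
\begin{equation}\label{eq:second}
\Psi''(s)=\int_0^\alpha\big(\kappa_s(x)-\kappa_s(x+\beta)\big)\,dx\ge\int_0^4\big(\kappa_s(x)-\kappa_s(x+4)\big)\,dx>0.
\end{equation}
From \eqref{eq:first} we see that $\Psi'(2)>0$ and
\[
\Psi'(1)\le1-\frac{\pi^2}6+4\int_4^\infty xe^{-x}\,dx=1-\frac{\pi^2}6+20e^{-4}<0.
\]
So $\Psi'$ has exactly one positive zero $g$, and $1<g<2$. The last integral in \eqref{eq:second} is a positive continuous function of $s$ alone, which gives $\Psi''(g)\gtrsim1$. The bound $\Psi''(g)\lesssim1$ was noted after the definition of $\Psi$. Finally, by \eqref{eq:dilog} and \eqref{eq:first},
\[
s^2\Psi'(s)=s^2-\Li_2(1-e^{-\alpha s})-\Li_2(1-e^{-\beta s})+\Li_2(1-e^{-(\alpha+\beta)s}).
\]
Thus \eqref{eq:g} is the equation $\Psi'(g)=0$, and differentiating at $s=g$ gives $g^2\Psi''(g)=L/g$. The identity $\Psi(g)=K$ holds by definition.
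\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $n$ be large and $\alpha,\beta\ge4$. Take $g$ from Lemma~\ref{lem:saddle}, and put $v=g/\sqrt n$ and $\sigma=\Psi''(g)$. Write \eqref{eq:cauchy} as
\[
p_n(N,M)=I_1+I_2,
\]
where $I_1$ is the contribution of $|w|\le n^{-2/3}$ and $I_2$ is that of $n^{-2/3}<|w|\le\pi$.

\subsection{The main term $I_1$}

Substitute $w=tn^{-3/4}$, where $|t|\le n^{1/12}$. Then $z=v+iw$ equals $s/\sqrt n$ with $s=g+itn^{-1/4}$, and $|s-g|\le n^{-1/6}$. Hence $|\arg z|\le\pi/4$, and $|z|$, $1/N$ and $1/M$ are all $O(n^{-1/2})$. Lemma~\ref{lem:sum} for $m=N$, $M$ and $N+M$ gives
\begin{equation}\label{eq:local}
f(z)e^{nz}=\frac1{\sqrt{2\pi}\,n^{1/4}}\exp\Big(\sqrt n\,\Psi(s)+B(s)+O(n^{-1/2})\Big).
\end{equation}
The derivatives of $\Psi$ and $B$ of order at most four are uniformly bounded here, and $\Psi'(g)=0$. By Taylor's theorem, the exponent in \eqref{eq:local} is
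\[
\sqrt nK+B(g)-\frac{\sigma t^2}2+iR(t)+O\Big(\frac{1+t^4}{\sqrt n}\Big),
\qquad R(t)=\frac{B'(g)t-\Psi'''(g)t^3/6}{n^{1/4}}.
\]
Both $R(t)$ and the error term are bounded for $|t|\le n^{1/12}$, and $R(t)^2=O(n^{-1/2}(1+t^6))$. Consequently
\[
I_1=\frac{e^{\sqrt nK+B(g)}}{(2\pi)^{3/2}\,n}\int_{-n^{1/12}}^{n^{1/12}}e^{-\sigma t^2/2}\Big(1+iR(t)+O\Big(\frac{1+t^6}{\sqrt n}\Big)\Big)\,dt.
\]
The function $R$ is odd, so it contributes nothing. Since $1\lesssim\sigma\lesssim1$, the integral equals $\sqrt{2\pi/\sigma}\,(1+O(n^{-1/2}))$. Thus
\begin{equation}\label{eq:I1}
I_1=\frac{e^{B(g)}}{2\pi\sqrt\sigma}\cdot\frac{e^{\sqrt nK}}n\Big(1+O(n^{-1/2})\Big).
\end{equation}

\subsection{The remainder term $I_2$}

Lemma~\ref{lem:decay} applies, because $Nv=\alpha g>4$ and $Mv=\beta g>4$. We have
\[
\phi(v)\ge\frac{(1-e^{-4})^2}{e^v-1}\gtrsim\sqrt n.
\]
For $n^{-2/3}<|w|\le\pi$ we also have $r\gtrsim w^2/v^2\gtrsim n^{-1/3}$, and hence $r/(1+r)\gtrsim n^{-1/3}$. Therefore, for a universal $c>0$,
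\begin{equation}\label{eq:I2}
|I_2|\le f(v)e^{nv}e^{-cn^{1/6}}\lesssim e^{\sqrt nK+B(g)}e^{-cn^{1/6}},
\end{equation}
where the second inequality follows from \eqref{eq:local} at $t=0$.

\subsection{Asymptotic formula}

By \eqref{eq:I2}, the term $I_2$ is absorbed by the error in \eqref{eq:I1}. Since $\sigma=L/g^3$, the constant in \eqref{eq:I1} is
\[
\frac{e^{B(g)}}{2\pi\sqrt\sigma}=\frac{g^2}{2\pi\sqrt L}\sqrt{\frac{1-e^{-(\alpha+\beta)g}}{(1-e^{-\alpha g})(1-e^{-\beta g})}}.
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{And} G. E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem{Can} E. R. Canfield, From recursions to asymptotics: on Szekeres' formula for the number of partitions, \emph{Electron. J. Combin.} 4(2) (1997), R6.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

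\bibitem{HR} G. H. Hardy and S. Ramanujan, Asymptotic formulae in combinatory analysis, \emph{Proc. London Math. Soc.} (2) 17 (1918), 75--115.

\bibitem{JW} T. Jiang and K. Wang, A generalized Hardy--Ramanujan formula for the number of restricted integer partitions, \emph{J. Number Theory} 201 (2019), 322--353; arXiv:1805.06108.

\bibitem{MPP} S. Melczer, G. Panova and R. Pemantle, Counting partitions inside a rectangle, \emph{SIAM J. Discrete Math.} 34 (2020), 2388--2410; arXiv:1805.08375.

\bibitem{MY} M. Mirzavaziri and D. Yaqubi, Graph binomial coefficients and a positivity conjecture of Guo and Krattenthaler, arXiv:2610.19249 (2026).

\bibitem{Qin} C. Qin, Unimodality of the $q$-super Catalan polynomials, arXiv:2611.38062 (2026).

\bibitem{Ric} L. B. Richmond, A George Szekeres formula for restricted partitions, arXiv:1803.08548 (2018).

\bibitem{Rom} D. Romik, Partitions of $n$ into $t\sqrt n$ parts, \emph{European J. Combin.} 26 (2005), 1--17.

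\bibitem{Sz51} G. Szekeres, An asymptotic formula in the theory of partitions, \emph{Quart. J. Math. Oxford} (2) 2 (1951), 85--108.

\bibitem{Sz53} G. Szekeres, Some asymptotic formulae in the theory of partitions (II), \emph{Quart. J. Math. Oxford} (2) 4 (1953), 96--111.

\bibitem{Tak} L. Tak\'acs, Some asymptotic formulas for lattice paths, \emph{J. Statist. Plann. Inference} 14 (1986), 123--142.

\end{thebibliography}

\end{document}
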